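\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Dast}[1]{\Delta^{\ast}(#1)}
\newcommand{\mD}[1]{\min\Delta(#1)}
\newcommand{\vo}{\mathsf{v}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\s}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Large minimal distances for cyclic class groups]{On the large minimal
distances of Krull monoids with cyclic class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

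\begin{abstract}
Plagne and Schmid determined the minimal distances of size at least $n/10$ of
Krull monoids whose class group is cyclic of order $n\ge 2000$. We give a short
proof of their theorem that relies only on elementary number theory and involves
no inspection of individual values. The same argument determines, for every $n$,
all minimal distances of size at least $n^{2/3}$: they are the integers in this
range of the form $(n-\alpha-\beta)/(j\lcm(\alpha,\beta))$ with $j$ a divisor of
$\alpha+\beta$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_int}

An element of a Krull monoid, for instance a non-zero integer of a number field,
may have factorizations into irreducibles of several different lengths. If this
never happens, the monoid is called half-factorial, a property whose study goes
back to Carlitz \cite{carlitz}. Following Chapman and Smith \cite{CS}, the monoid
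is called $d$-congruence half-factorial if the lengths of any one element are
congruent modulo $d$. For a monoid that is not half-factorial, the largest such
$d$ is its minimal distance.

Lengths of factorizations in a Krull monoid with class group $G$ are the same as
in the monoid of zero-sum sequences over the set $G_0\subset G$ of classes
containing prime divisors \cite[Theorem 3.4.10]{GHK}. One is thus led to the set
$\Dast{G}$ of the minimal distances that arise as $G_0$ runs through the subsets
of $G$. This set supplies the differences in the structure theorem for sets of
lengths (see \cite{Ge88} and \cite[Chapter 4]{GHK}), and it is a standard tool for
recovering the class group from the arithmetic (see \cite{Zh} for a recent
example).

We consider finite cyclic groups. For these the large elements of $\Dast{G}$ were
found by Plagne and Schmid \cite{PS}, and our purpose is to give a simple and
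self-contained proof of their theorem.

\section{Overview of results and methods}
\label{sec_over}

Let $G$ be a cyclic group of order $n$. For $n\ge 4$, Geroldinger and Hamidoune
\cite{GH} showed that the two largest elements of $\Dast{G}$ are $n-2$ and
$\lfloor n/2\rfloor-1$; the maximum for an arbitrary finite abelian group is due
to Geroldinger and Zhong \cite{GZ}. Subsets of $G$ with two elements were treated,
by means of continued fractions, by Geroldinger \cite{Ge90} and by Chang, Chapman,
and Smith \cite{CCS}.

For $m\in\N$, let $I(m)$ be the set of the numbers
\begin{equation}
\label{eq_I}
\gcd\left\{\frac{m-b-c}{bc},\ \frac{(m-b-c)v}{cm}\right\},
\end{equation}
where $b,c,v\in\N$ are such that $v\mid m$ and both fractions are positive
integers. The main theorem of Plagne and Schmid \cite[Theorem 7.3]{PS} reads as
follows.

\begin{theorem}
\label{thm_PS}
If $G$ is cyclic of order $n\ge 2000$, then
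\[
\Dast{G}\cap\N_{\ge n/10}=\bigcup_{m\mid n}I(m)\cap\N_{\ge n/10}.
\]
\end{theorem}

The proof in \cite{PS} first finds a non-half-factorial pair in $G_0$, using the
structure of weakly half-factorial sets, a bound for large-cross-number sets, and a
logarithmic bound for the cross number. It applies the continued fraction formula
to this pair, and it computes the minimal distance of sets containing two
generators. The candidates that come from the subgroups of index $2$, $3$, and $4$
are then examined one at a time. How far below $n/10$ the equality persists is left
open there.

Our proof passes through a different description of the right-hand side, in which
subgroups do not appear. It gives the following stronger statement.

\begin{theorem}
\label{thm_main}
Let $G$ be cyclic of order $n$, and let $d\ge n^{2/3}$ be an integer. The following
are equivalent:
\begin{enumerate}
\item $d\in\Dast{G}$,
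\item $n=\alpha+\beta+dj\lcm(\alpha,\beta)$ for some $\alpha,\beta,j\in\N$ with
$j\mid\alpha+\beta$,
\item $d\in I(m)$ for some divisor $m$ of $n$.
\end{enumerate}
\end{theorem}

We outline the argument. After fixing notation in Section \ref{sec_prel}, we realize
the elements of $I(m)$ in Section \ref{sec_aux}. In Section \ref{sec_pairs} we start
from a set $G_0$ with minimal distance $d$. The Chinese remainder theorem provides a
suitable pair in $G_0$, and two Euclidean divisions yield the equation in (ii), with
no information yet on $j$. The main new step is in Section \ref{sec_weights}. We give
an element $f$ the weight $n/\ord f$ and show that, if $j\ge2$, every minimal
zero-sum sequence over $G_0$ has weight congruent to $n$ modulo $jd$. Comparing two
factorizations whose lengths differ by $d$ then gives $j\mid\alpha+\beta$ (Section
\ref{sec_main}). Thus we never have to identify $G_0$, to compute its minimal
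distance, or to ask whether it contains generators of $G$.

The strategy of starting from a pair is that of \cite{PS}, and further borrowed ideas
are indicated where they occur. All references serve for attribution only: the proofs
quote no result of factorization theory. The inverse results of \cite{PS}, which list
the sets having a given minimal distance, are not treated here.

\section{Preliminaries}
\label{sec_prel}

We write $\N$ for the set of positive integers and $[a,b]$ for intervals of integers,
and we put $\min\emptyset=0$. From now on $G=\Z/n\Z$.

\subsection{Zero-sum sequences and factorizations}

A \emph{sequence} over $G_0\subset G$ is an element $S=\prod_{f\in G_0}f^{\vo_f(S)}$ of
the free abelian monoid on $G_0$. The sequences whose terms add up to $0$ form a monoid
$\bc(G_0)$. Its irreducible elements, the minimal non-empty zero-sum sequences, are
called \emph{atoms}. For example $f^{\ord f}$ is an atom, so that $\vo_f(A)\le\ord f$
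for every atom $A$.

For $S\in\bc(G_0)$, let $\Lo(S)$ be the set of all $l$ such that $S$ is a product of $l$
atoms. Let $\Delta(G_0)$ be the set of gaps between consecutive elements of the sets
$\Lo(S)$, and let
\[
\Dast{G}=\{\mD{G_0}\colon G_0\subset G,\ \Delta(G_0)\neq\emptyset\}.
\]
As factorizations can be multiplied, the differences $l-l'$ with $l,l'\in\Lo(S)$ and
$S\in\bc(G_0)$ form a subgroup of $\Z$. Its least positive element, if there is one, is
$\mD{G_0}$. This proves a well-known fact that we use throughout: \emph{two
factorizations of the same sequence over $G_0$ have lengths congruent modulo
$\mD{G_0}$}. In particular, $\mD{G_0}$ divides $\mD{G_1}$ for $G_1\subset G_0$.

Let $e\in G$ have order $m$. For $f\in\langle e\rangle$ define $\s_e(f)\in[1,m]$ by
$f=\s_e(f)e$, and extend $\s_e$ additively to sequences. Then $S$ has sum zero if and
only if $m\mid\s_e(S)$, and so $S$ is an atom whenever $\s_e(S)=m$.

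\subsection{Key notions}

The \emph{weight} of $f\in G$ is $w(f)=n/\ord f$. We extend $w$ additively to sequences;
thus $w(S)/n$ is the usual cross number of $S$. Since units modulo $\ord f$ lift to units
modulo $n$, we can fix for each $f\in G$ a unit $r_f$ of the ring $\Z/n\Z$ such that
\[
f=w(f)r_f.
\]

\begin{definition}
Two elements $f,g\in G$ are \emph{compatible} if $r_f\equiv r_g$ modulo
$\gcd(\ord f,\ord g)$. A set is \emph{compatible} if any two of its elements are.
\end{definition}

Equivalently, $f$ and $g$ are compatible if $tr_f=tr_g$ for $t=\lcm(w(f),w(g))$. This
equality then holds for every common multiple $t$ of the two weights.

\section{Some auxiliary results}
\label{sec_aux}

The first lemma is due to Geroldinger \cite{Ge90}; see also \cite[Lemma 6.8.5]{GHK}.

\begin{lemma}
\label{lem_index}
Let $e\in G$ have order $m$, and let $e\in G_0\subset\langle e\rangle$. Then $\mD{G_0}$ is
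the greatest common divisor of the integers $\s_e(A)/m-1$, where $A$ runs through the
atoms over $G_0$.
\end{lemma}

\begin{proof}
Modulo this greatest common divisor, every element of $\Lo(S)$ is congruent to
$\s_e(S)/m$. Hence it divides $\mD{G_0}$. Conversely, for an atom $A=f_1\cdots f_l$, the two
sides of
\[
A\,(e^m)^l=(e^m)^{\s_e(A)/m}\prod_{i=1}^l\bigl(f_i\,e^{m-\s_e(f_i)}\bigr)
\]
are factorizations whose lengths differ by $\s_e(A)/m-1$.
\end{proof}

The next result is contained in \cite[Proposition 6.3]{PS}. We use the same sets and the
same division into cases as in \cite[Lemma 6.5]{PS}, and verify the claim directly.

\begin{proposition}
\label{prop_real}
For each $m\mid n$ we have $I(m)\subset\Dast{G}$.
\end{proposition}

\begin{proof}
Let $q$ and $q'$ be the two fractions in \eqref{eq_I}, and put $a=qb+1$ and $a'=qc+1$. Then
\[
m=ac+b=a'b+c,\qquad aa'=1+qm,\qquad av=v+q'm.
\]
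Take $e\in G$ of order $m$, and let $g=ae$ and $h=ve$. By the last two equations, $g$
generates $\langle e\rangle$, and $e=a'g$ and $h=vg$.

We claim that every atom $A=e^xg^yh^z$ satisfies $\s_e(A)=m$ or $\s_g(A)=m$. If $x\ge b$ and
$y\ge c$, then $A=e^bg^c$ and $\s_e(A)=m$. By symmetry it remains to consider $y<c$. If
$x+vz\ge m$, then, as $v\mid m$, some subsequence of $e^xh^z$ has $\s_e$-value $m$, and this
subsequence must be $A$. Otherwise $\s_e(A)=(x+vz)+ay<2m$, and again $\s_e(A)=m$. This proves
the claim.

If $\s_g(A)=m$, then $y=m-a'x-vz$, which gives
\[
\s_e(A)/m-1=q(b-x)-q'z.
\]
So $\gcd(q,q')$ divides $\s_e(A)/m-1$ for every atom $A$. The atoms $g^m$, $eg^{m-a'}$, and
$hg^{m-v}$ yield the values $qb$, $qb-q$, and $qb-q'$. By Lemma \ref{lem_index} we get
$\mD{\{e,g,h\}}=\gcd(q,q')$.
\end{proof}

\section{Compatible sets and incompatible pairs}
\label{sec_pairs}

In this section and the next, $G_0$ is a subset of $G$ with $d=\mD{G_0}\ge n^{2/3}$. We
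define integers $k$ and $s$ by
\[
n=kd+s,\qquad s\in[1,d].
\]
Since $0\le k<n/d\le n^{1/3}$, we have $k^2<d$ and $k^3<n$.

The following lemma takes the place of \cite[Theorem 2.4]{PS}. The first half of its proof
shows that a compatible set is weakly half-factorial, a notion due to \'Sliwa \cite{Sl}. The
second half is the standard bound for such sets (cf.\ \cite[Lemma 6.8.6]{GHK} and
\cite[Lemma 3.1]{GZ}).

\begin{lemma}
\label{lem_comp}
Let $G_1\subset G_0$ be compatible. Then the elements of $G_1$ have distinct weights, and
every atom over $G_1$ has weight $n$. In particular, $G_0$ itself is not compatible.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem for arbitrary moduli, there is an integer $r$ with
$r\equiv r_f \pmod{\ord f}$ for all $f\in G_1$. Then $f=w(f)r$ in $G$. So the weights are
distinct divisors of $n$, and $N=|G_1|\le2\sqrt n$. For an atom $A$ over $G_1$ we have
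$n\mid rw(A)$. The denominator of $w(A)/n=\sum_f\vo_f(A)/\ord f$ is coprime to $r$, and hence
$n\mid w(A)$.

Suppose that $w(A)\ge2n$. The sequence $W=\prod_{f\in G_1}f^{\ord f}$ is a product of $N$ atoms,
has weight $Nn$, and is divisible by $A$. Thus $N\ge2$, and $W$ is not an atom. As all atoms over
$G_1$ have weight at least $n$, a factorization of $W$ containing $A$ has length in $[2,N-1]$. It
follows that $n^{2/3}\le d\le N-2\le2\sqrt n-2$. This is impossible, since for $x=n^{1/6}$ we have
$x^4-2x^3+2=(x^2-x-1)^2+(x-1)^2>0$.

Finally, we now have $\Lo(S)=\{w(S)/n\}$ for all $S\in\bc(G_1)$, so that $G_1\ne G_0$.
\end{proof}

We turn to incompatible pairs. The substance of the next lemma is known from the continued
fraction formula of \cite{Ge90,CCS}, and the substitution at the start of the proof is standard
\cite[Theorem 6.7.11]{GHK}. For our purpose two atoms carry all the information needed.

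\begin{lemma}
\label{lem_pair}
Let $g,h\in G_0$ be incompatible. There are $\alpha,\beta\in\N$ such that
\begin{enumerate}
\item $\alpha+\beta=s$, and $k$ is a positive multiple of $\lcm(\alpha,\beta)$,
\item $w(g)\mid\alpha$ and $w(h)\mid\beta$, and $g^{\alpha/w(g)}h^{\beta/w(h)}$ is an atom; in
particular, $\alpha r_g+\beta r_h=0$.
\end{enumerate}
\end{lemma}

We then say that $(g,h)$ has \emph{type} $(\alpha,\beta)$.

\begin{proof}
Let $t=\lcm(w(g),w(h))$ and $m=n/t$. The elements $e=tr_g$ and $e'=tr_h$ are distinct generators of
the group $tG=\langle g\rangle\cap\langle h\rangle$ of order $m$. So $e'=ae$ with $a\in[2,m-1]$
coprime to $m$. If $g^xh^y$ has sum zero, then $xg$ and $yh$ lie in $tG$, whence $t/w(g)$ divides $x$
and $t/w(h)$ divides $y$. Substituting $g^{t/w(g)}$ for $e$ and $h^{t/w(h)}$ for $e'$ is therefore an
isomorphism $\bc(\{e,e'\})\to\bc(\{g,h\})$. By Lemma \ref{lem_index}, it follows that $d$ divides
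$\s_e(A)/m-1$ for every atom $A$ over $\{e,e'\}$.

Define positive integers $b,c,q,u$ by
\[
m=ca+b,\quad b\in[1,a-1],\qquad\text{and}\qquad a=qb+u,\quad u\in[1,b].
\]
The sequence $V=e^{b-u}(e')^{(q+1)c+1}$ satisfies $\s_e(V)=(q+1)m$, and it is an atom. Indeed, a proper
non-empty zero-sum subsequence $e^x(e')^y$ would give $x+ay=im$ with $i\in[1,q]$, and so
$x\equiv ib\pmod a$, although $0\le x<ib<a$.

The atoms $V$ and $(e')^m$ show that $d\mid q$ and $d\mid a-1$. Hence $d\mid u-1$. As
$u\le b<m/q\le n/d\le d$, we get $u=1$, that is, $m=qbc+b+c$.

Put $\alpha=tb$ and $\beta=tc$. Then (ii) holds, because $\s_e(e^b(e')^c)=m$. Moreover,
$n=k'd+\alpha+\beta$, where $k'=(q/d)tbc$ is a positive common multiple of $\alpha$ and $\beta$. From
$k'<n/d\le\sqrt d$ we obtain $\alpha+\beta\le2k'\le k'^2+1\le d$. Thus $k'=k$ and $\alpha+\beta=s$.
\end{proof}

\section{Sets containing an incompatible pair}
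\label{sec_weights}

By Lemmas \ref{lem_comp} and \ref{lem_pair} we can fix an incompatible pair $(g,h)$ in $G_0$, of type
$(\alpha,\beta)$ say, and write $k=j\lcm(\alpha,\beta)$ with $j\in\N$. Our goal is to show that
$j\mid s$, so in this section we assume $j\ge2$. Then $\alpha,\beta\le k/2$ and $s\le k$, and therefore
\begin{equation}
\label{eq_small}
s^3<n\qquad\text{and}\qquad 2s\max\{\alpha,\beta\}<d.
\end{equation}

We first split $G_0$ into three parts. The idea of combining the relations among three elements comes
from \cite[Proposition 6.4 and Lemma 6.6]{PS}, where two of the elements are generators.

\begin{lemma}
\label{lem_part}
There is a partition $G_0=X\cup Y\cup Z$, with $g\in X$, $h\in Y$, and $Z$ possibly empty, such that
\begin{enumerate}
\item $X\cup Z$ and $Y\cup Z$ are compatible,
\item the pairs $(f,h)$ with $f\in X$ and $(g,f)$ with $f\in Y$ have type $(\alpha,\beta)$.
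\end{enumerate}
Moreover, $|G_0|\le2s$.
\end{lemma}

\begin{proof}
No three elements $f_1,f_2,f_3$ of $G_0$ are pairwise incompatible. For otherwise Lemma \ref{lem_pair}
gives relations $\alpha_ir_{f_i}=-\beta_ir_{f_{i+1}}$ with $\alpha_i+\beta_i=s$, indices being taken
modulo $3$. Multiplying them, we see that $n$ divides the positive integer
$\alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3\le s^3$, contrary to \eqref{eq_small}.

Let $X$ consist of the elements of $G_0$ incompatible with $h$, let $Y$ consist of those incompatible
with $g$, and let $Z$ be the rest. By the preceding paragraph, $X$ and $Y$ are disjoint and each of them
is compatible. For $f\in Z$ we have
\[
sf=w(f)(\alpha r_f+\beta r_f)=w(f)(\alpha r_g+\beta r_h)=0,
\]
so $w(f)\ge n/s>s$. By Lemma \ref{lem_pair}, an element of such weight belongs to no incompatible pair
in $G_0$. This proves (i).

Let $f\in X$, and let $(f,h)$ have type $(\alpha',\beta')$. As $f$ and $g$ are compatible,
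$\alpha\alpha'r_f=\alpha\alpha'r_g$, that is, $\alpha\beta'r_h=\alpha'\beta r_h$. The positive integers
$\alpha\beta'$ and $\alpha'\beta$ are less than $n$, so they are equal. Together with
$\alpha'+\beta'=\alpha+\beta$, this gives $(\alpha',\beta')=(\alpha,\beta)$. The case $f\in Y$ is
symmetric, and (ii) follows.

By (ii) and Lemma \ref{lem_comp}, the weights of the elements of $X$ are distinct divisors of $\alpha$.
So $|X|\le\alpha$, and likewise $|Y|\le\beta$. Since $s$ annihilates $Z$, we have $|Z|\le s$.
\end{proof}

We come to the key step.

\begin{proposition}
\label{prop_weight}
Every atom $A$ over $G_0$ satisfies $w(A)\equiv n\pmod{jd}$.
\end{proposition}

\begin{proof}
For $f\in G_0$ put $y_f=w(f)\vo_f(A)$, so that $y_f\le n$. If $f\in X$ and $f'\in Y$, then by Lemma
\ref{lem_part}(ii) the sequence $f^{\alpha/w(f)}(f')^{\beta/w(f')}$ has sum
$\alpha r_f+\beta r_{f'}=-\beta r_h-\alpha r_g=0$. Hence we cannot have both $y_f>\alpha$ and
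$y_{f'}>\beta$. Exchanging the roles of $(g,\alpha,X)$ and $(h,\beta,Y)$ if necessary, we may assume that
$y_f\le\beta$ for all $f\in Y$. Put $y=\sum_{f\in Y}y_f$.

For $f\in Y$, the sequence $U_f=g^{\alpha/w(g)}f^{\beta/w(f)}$ is an atom of weight $s$, and $f$ has the
same multiplicity in $U_f^{y_f}$ as in $A^\beta$. So for a sufficiently large integer $N$ we have
\[
A^\beta\,\bigl(g^{\ord g}\bigr)^N=R\prod_{f\in Y}U_f^{y_f}
\qquad\text{with }R\in\bc(X\cup Z).
\]
By Lemma \ref{lem_comp}, $R$ is a product of atoms of weight $n$, say $l$ of them. Put $i=l+y-N$. Counting
atoms on both sides gives $i\equiv\beta\pmod d$. Comparing weights gives $\beta w(A)+Nn=ln+ys$, that is,
\begin{equation}
\label{eq_weight}
in=\beta w(A)+(n-s)y=\sum_{f\in X\cup Z}\beta y_f+\sum_{f\in Y}(n-\alpha)y_f.
\end{equation}
Each of the $|G_0|$ summands on the right is at most $\beta n$. Thus $1\le i\le2s\beta<d$ by
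\eqref{eq_small}, and the congruence forces $i=\beta$. Now \eqref{eq_weight} reads $w(A)=n-y(k/\beta)d$,
and $k/\beta$ is a multiple of $j$.
\end{proof}

\section{Main results}
\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume (i), and choose $G_0$ with $\mD{G_0}=d$. With the notation fixed at the start of Section
\ref{sec_weights}, we have $n=\alpha+\beta+dj\lcm(\alpha,\beta)$. If $j=1$, then (ii) holds. If $j\ge2$, take
$S\in\bc(G_0)$ having factorizations of lengths $l$ and $l+d$. By Proposition \ref{prop_weight},
\[
ln\equiv w(S)\equiv(l+d)n\pmod{jd}.
\]
So $j$ divides $n$, and hence it divides $\alpha+\beta$. This proves (ii).

Assume (ii). Write $\alpha=T\alpha_0$ and $\beta=T\beta_0$ with $T=\gcd(\alpha,\beta)$. As $j$ divides
$T(\alpha_0+\beta_0)$, we can write $j=\gamma\ell$ with $\gamma\mid T$ and $\ell\mid\alpha_0+\beta_0$. Put
$b=\gamma\alpha_0$, $c=\gamma\beta_0$, and $m=b+c+d\ell bc$. Then $n=(T/\gamma)m$. Moreover $j$ divides $b+c$
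and $\ell b$, and thus it divides $m$. For $v=m/j$ the two fractions in \eqref{eq_I} are $d\ell$ and
$d\alpha_0$. Since $\ell$ is coprime to $\alpha_0$, we get $d\in I(m)$, which is (iii).

Finally, (iii) implies (i) by Proposition \ref{prop_real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_PS}]
We have $n/10\ge n^{2/3}$ as soon as $n\ge1000$, so Theorem \ref{thm_main} applies to every integer
$d\ge n/10$.
\end{proof}

\begin{remark}
Condition (ii) makes the values easy to list. For $n\ge1000$, the elements of $\Dast{G}$ of size at least
$n/10$ are the integers among the numbers $(n-s)/k$ with $k$ and $s$ as follows.
\[
\begin{array}{c|l@{\qquad}c|l@{\qquad}c|l}
k&s&k&s&k&s\\ \hline
1&2&4&4,5,6,8&7&8,14\\
2&2,3,4&5&6,10&8&4,6,8,9,10,12,16\\
3&4,6&6&3,4,5,6,7,8,9,12&9&6,10,12,18
\end{array}
\]
For $n\ge125$, the entries with $k\le4$ give the elements of size at least $n/5$; for $n\ge250$ this is
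\cite[Theorem 2.1]{PS}. Theorem \ref{thm_main} also contains \cite[Theorem 7.2]{PS}, which covers the range
$d\ge(2n^2)^{1/3}$ when $n$ is a prime power.
\end{remark}

\end{document}
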